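\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{combelow}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\rmap}{\longrightarrow}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\St}{\widetilde{S}}
\newcommand{\olin}{\omega^{\mathrm{lin}}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[A short proof of Reeb-Thurston stability]{A short proof of Reeb-Thurston stability for symplectic foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short, elementary proof of the normal form theorem of Crainic and M\u{a}rcu\cb{t} for symplectic foliations.
The same argument gives a necessary and sufficient condition for the normal form around an embedded leaf with finite
holonomy.
\end{abstract}
\maketitle

\section*{Introduction}

A \textbf{symplectic foliation}, or regular Poisson manifold, is a triple $(M,\F,\omega)$ in which $\F$ is a regular
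foliation of $M$ and $\omega\in\Omega^2(T\F)$ is closed and nondegenerate along every leaf.

Fix a leaf $S$ and a point $x\in S$. Write $V$ for the normal space to $S$ at $x$, $H$ for the holonomy group, $\St$
for the holonomy cover, and $\omega_0$ for the lift of $\omega|_S$ to $\St$. Differentiating $\omega$ in the normal
directions gives a linear map (see section \ref{Section_model})
\[\delta:V\rmap \Omega^2_{\mathrm{closed}}(\St),\]
and the induced map $[\delta]:V\to H^2(\St)$ is the \textbf{cohomological variation}. The \textbf{local model} is the
quotient $(\St\times V)/H$ of the product foliation whose leaf $\St\times\{v\}$ carries the form
\[\olin_v:=\omega_0+\delta(v).\]
We call $(M,\F,\omega)$ \textbf{linearizable} around $S$ if there is an isomorphism of symplectic foliations, equal to
the identity on $S$, between neighborhoods of $S$ in $M$ and in the local model.

This note gives a short proof of the main result of \cite{CM}:

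\begin{theorem}[Crainic--M\u{a}rcu\cb{t}]\label{Theorem1}
A symplectic foliation is linearizable around every embedded leaf that has finite holonomy and surjective cohomological
variation.
\end{theorem}

The leaf need not be compact or of finite type. The proof rests on one remark: since $\olin_v$ is affine in $v$, the
normal form problem is, up to a final use of Moser's method, an \emph{affine equation}
\[\omega=\omega_0+\delta(u)+d_{\F}\alpha\]
for a transverse coordinate $u$ and a foliated 1-form $\alpha$. We may therefore solve it on the holonomy cover,
ignoring $H$, and average the solution once at the end.

To solve the equation we use symplectic areas as coordinates. A real 2-cycle $z$ in $\St$ can be pushed into the nearby
leaves. The change in its area is a germ $P_z$ of a function on a transversal at $x$, which we call a \textbf{period}.
The argument uses only one property of the periods, and this property is also necessary. We obtain the following
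sharper statement, which we have not found in the literature.

\begin{theorem}\label{Theorem2}
A symplectic foliation is linearizable around an embedded leaf with finite holonomy if and only if every period whose
differential vanishes at $x$ is the zero germ.
\end{theorem}

Our plan (straighten the foliation, match the cohomology classes, apply Moser's method) is that of \cite{CM}, and of
the earlier proof for leaves of finite type in \cite{Thesis}. The last step is the same as there. The first two steps of
\cite{CM} depend on three auxiliary results, numbered here as in the arXiv version, and this is where the proofs differ:
\begin{itemize}
\item Lemma 1 of \emph{loc.cit.} is a Reeb theorem for non-compact leaves, proved with chains of charts and a nested
sequence of invariant transversals. We need only trivial holonomy and no equivariance, and then a partition of unity
is enough.
\item Lemma 3 of \emph{loc.cit.} computes three kinds of foliated cohomology by sheaf theory. It serves to extend
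$\omega$ to the whole flat bundle and then to find primitives. We make no such extension, and we construct the one
primitive that we need from the Poincar\'e Lemma and Stokes' Theorem.
\item Lemma 4 of \emph{loc.cit.} linearizes equivariant submersions. We choose a right inverse of a linear map instead,
and equivariance comes from the final average.
\end{itemize}

The individual tools are classical. Lemma \ref{Lemma1} below is the simplest case of Haefliger's principle that
holonomy determines a foliation near an embedded leaf \cite{Haefliger}. Lemma \ref{Lemma2} is a special case of
\cite[Lemma 3]{CM}; for globally defined families see also \cite{GLSW,ER}. Our proof of it combines Weil's gluing
argument \cite{Weil} with a cochain of the kind used by Cheeger and Simons \cite{CS}. Averaging a coordinate is Bochner's
device \cite{Bochner}. Variations of symplectic areas, and the transverse affine structures that they define, are
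studied in \cite{CF,CFM}.

\section{The local model on the holonomy cover}\label{Section_model}

In this section we place the foliation and its model on the same manifold $\St\times V$. From now on, $S$ is embedded
and $H$ is finite.

Points of $\St$ are classes of paths $\gamma$ in $S$ that start at $x$. Let $\nu_S$ be the normal bundle of $S$, and let
$dh(\gamma)$ be the \textbf{linear holonomy} of $\gamma$, i.e.\ the differential of its holonomy. The group $H$ acts on
$\St$ by deck transformations and on $V$ by linear holonomy. The covering map
\[q:\St\times V\rmap \nu_S,\qquad q([\gamma],v)=dh(\gamma)v,\]
identifies $(\St\times V)/H$ with $\nu_S$. We regard $\nu_S$ as a tubular neighborhood of $S$ in $M$, through an
embedding that induces the identity on $S$ and on its normal bundle.

Choose any extension $\widetilde{\omega}\in\Omega^2(M)$ of $\omega$. Pull back $\F$, $\omega$ and $\widetilde{\omega}$
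along $q$, keeping their names. The resulting objects on $\St\times V$ are $H$-invariant. By construction,
$\St=\St\times\{0\}$ is a leaf of $\F$ with trivial holonomy, and the linear holonomy of every path in it is the
identity of $V$.

Viewing $v\in V$ as a constant vector field on $\St\times V$, put
\[\delta(v):=(\iota_v d\widetilde{\omega})|_{\St}\in\Omega^2(\St).\]
This is the form denoted $\delta_S\omega_x(v)$ in \cite{CM}. Formula (\ref{EQ_Cartan}) below shows that it is closed
and that its class does not depend on $\widetilde{\omega}$. Invariance of $\widetilde{\omega}$ gives
$g^*\delta(gv)=\delta(v)$ for $g\in H$. Hence $\olin_v=\omega_0+\delta(v)$ defines an $H$-invariant form $\olin$ along
the \textbf{horizontal foliation}, whose leaves are the $\St\times\{v\}$. Its quotient is the form of the local model,
denoted $j^1_S(\omega)$ in \cite{CM}.

We say that something holds \textbf{near} $\St$ if it holds on an open neighborhood of $\St$ in $\St\times V$. Such a
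neighborhood need not contain a product $\St\times B$ with $B$ a ball around $0$, but it does contain such a product
over each relatively compact subset of $\St$.

\section{Two lemmas}

The first lemma straightens the foliation near $\St$, and the second provides primitives. Neither involves the action
of $H$.

\medskip

\noindent\textbf{Transverse coordinates}

\medskip

A \textbf{transverse coordinate} is a smooth $V$-valued map $u$, defined near $\St$, such that
\[d_{\F}u=0,\qquad u(y,0)=0,\qquad \partial_vu(y,0)=\id_V\qquad (y\in\St).\]
Here $d_{\F}$ is the leafwise differential. These conditions are affine in $u$. We write
\[\Phi_u(y,v):=(y,u(y,v)).\]

\begin{lemma}\label{Lemma1}
Transverse coordinates exist. For each of them, $\Phi_u$ restricts to a diffeomorphism between neighborhoods of $\St$
that takes $\F$ to the horizontal foliation. It fixes $\St$, and its differential is the identity at the points of $\St$.
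\end{lemma}

\begin{proof}
Let $y_0\in\St$ be the class of the constant path. For $y\in\St$, holonomy along a path from $y$ to $y_0$ is a germ of a
map $\{y\}\times V\to\{y_0\}\times V=V$. It does not depend on the path, and its differential is $\id_V$. In a foliated
chart, it extends uniquely to a germ $u_y$ at $(y,0)$ of a map that is constant on the plaques. By the definition of
holonomy, a representative of $u_y$ has germ $u_{y'}$ at every nearby $y'\in\St$.

So there are a locally finite open cover $\{U_i\}$ of $\St$ and maps $u_i$, defined around $U_i\times\{0\}$, with germ
$u_y$ at each $y\in U_i$. If $\{\rho_i\}$ is a subordinate partition of unity, then
\[u(y,v):=\sum_i\rho_i(y)u_i(y,v)\]
is defined near $\St$ and has germ $u_y$ at every $y\in\St$. Thus it is a transverse coordinate.

Given any transverse coordinate $u$, shrink its domain so that the fibers over $\St$ are balls on which
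$\|\partial_vu-\id_V\|<1/2$. Then $\Phi_u$ is a local diffeomorphism, and it is injective by the mean value inequality.
The other assertions restate the three conditions on $u$.
\end{proof}

\noindent\textbf{Families of forms with vanishing periods}

\medskip

By a \textbf{family} of $k$-forms $\eta=\{\eta_v\}$ we mean a smooth $k$-form along the horizontal foliation; the
operator $d$ acts on it with $v$ fixed. Let $\A$ be the vector space of germs at $0$ of smooth functions on $V$. All
chains are smooth singular chains with real coefficients. If $\eta$ is defined near $\St$ and $c$ is a $k$-chain in
$\St$, then $\int_c\eta_v$ is defined for small $v$. We denote its germ by $\int_c\eta\in\A$.

\begin{lemma}\label{Lemma2}
Let $\eta$ be a family of closed 2-forms defined near $\St$, with $\eta_0=0$. If $\int_z\eta=0$ in $\A$ for every
2-cycle $z$, then $\eta=d\beta$ near $\St$, for a family of 1-forms $\beta$ with $\beta_0=0$.
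\end{lemma}

\begin{proof}
By hypothesis, $\int_c\eta$ depends only on the boundary of the 2-chain $c$. Extending linearly from the 1-boundaries to
all 1-chains, we obtain a linear map
\[\ell:C_1(\St)\rmap\A,\qquad \ell(\partial c)=\int_c\eta.\]

Take a locally finite cover $\{U_i\}$ of $\St$ by relatively compact, geodesically convex open sets, for some Riemannian
metric. Each $U_i$ meets only finitely many others, and the nonempty intersections $U_{ij}$, $U_{ijk}$ are contractible.
The homotopy formula of the Poincar\'e Lemma gives smooth families of 1-forms $a_i$ and of functions $b_{ij}$ with
\[\eta=da_i\ \ \textrm{on }U_i,\qquad a_j-a_i=db_{ij}\ \ \textrm{on }U_{ij}.\]
These hold for small $v$, where ``small'' may depend on the indices.

We use $\ell$ to fix the constants of integration in $b_{ij}$. By Stokes' Theorem, the map
$\gamma\mapsto\int_{\gamma}a_i-\ell(\gamma)$ vanishes on the 1-boundaries of $U_i$, hence on all its 1-cycles. So there
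is a map of sets $\tau_i:U_i\to\A$ such that, for every path $\gamma$ in $U_i$,
\[\int_{\gamma}a_i-\ell(\gamma)=\tau_i(\gamma(1))-\tau_i(\gamma(0)).\]
For a path in $U_{ij}$, subtract the equations for $i$ and $j$. The term $\ell(\gamma)$ cancels, and we find that the germ
\[b_{ij}(y,\cdot)-\tau_j(y)+\tau_i(y)\in\A\]
is independent of $y\in U_{ij}$. After subtracting a representative of this germ from $b_{ij}$, we may assume that it is
zero. Then $b_{ij}+b_{jk}-b_{ik}$ has zero germ in $v$ at each $y\in U_{ijk}$. This function does not depend on $y$,
because $d$ annihilates it. Therefore
\[b_{ik}-b_{ij}=b_{jk}\ \ \textrm{on }U_{ijk},\ \textrm{for small }v.\]

Let $\{\rho_i\}$ be a subordinate partition of unity, and put $f_j:=\sum_i\rho_ib_{ij}$ on $U_j$. Then
$f_k-f_j=b_{jk}$, and so
\[a_j-df_j=a_k-df_k\ \ \textrm{on }U_{jk},\ \textrm{for small }v.\]
A given index $j$ occurs in only finitely many of the smallness conditions above, so all of these hold on one ball
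$B_j\subset V$ around $0$. The families $a_j-df_j$ thus glue to a primitive $\beta$ of $\eta$ on
$\bigcup_jU_j\times B_j$. Finally, $d\beta_0=\eta_0=0$, so we may replace $\beta_v$ by $\beta_v-\beta_0$.
\end{proof}

\section{Proof of Theorem \ref{Theorem1}}

\noindent\emph{Step 1: the periods.} Choose a transverse coordinate $w$, and put
$\widehat{\omega}:=(\Phi_w^{-1})^*\widetilde{\omega}$. By Lemma \ref{Lemma1}, $\Phi_w$ turns $\omega$ into a family of
closed 2-forms $\omega_v$ near $\St$, namely the restrictions of $\widehat{\omega}$ to the horizontal leaves. Moreover,
$d\widehat{\omega}=d\widetilde{\omega}$ at the points of $\St$. Cartan's formula gives
\begin{equation}\label{EQ_Cartan}
\frac{d}{dt}\Big|_{t=0}\omega_{tv}=(L_v\widehat{\omega})|_{\St}=\delta(v)+d\big((\iota_v\widehat{\omega})|_{\St}\big).
\end{equation}
So the period $P_z\in\A$ of a 2-cycle $z$, and its differential $D_0P_z\in V^*$ at $0$, are
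\[P_z(v):=\int_z(\omega_v-\omega_0),\qquad D_0P_z(v)=\int_z\delta(v).\]
We claim that
\begin{equation}\label{EQ_condition}
D_0P_z=0\quad\Longrightarrow\quad P_z=0.
\end{equation}
Indeed, if $D_0P_z=0$, then every closed 2-form on $\St$ has zero integral over $z$, because $[\delta]$ is surjective.
By de Rham's Theorem, integration identifies $H^2(\St)$ with the dual of $H_2(\St;\mathbb{R})$. Hence $z$ is a boundary,
and $P_z=0$ by Stokes' Theorem.

\medskip

\noindent\emph{Step 2: solving the equation.} Let $\mathfrak{m}\subset\A$ be the space of germs vanishing at $0$. The
periods form a linear subspace of $\mathfrak{m}$, and by (\ref{EQ_condition}) the surjection $D_0:\mathfrak{m}\to V^*$ is
injective on this subspace. So $D_0$ has a linear right inverse $s:V^*\to\mathfrak{m}$ with $s(D_0P_z)=P_z$ for all $z$.
Define a germ $F:(V,0)\to(V,0)$ by $\xi\circ F=s(\xi)$ for $\xi\in V^*$. Then $D_0F=\id_V$, and, as germs,
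\[P_z(v)=D_0P_z(F(v))=\int_z\delta(F(v)).\]
Thus Lemma \ref{Lemma2} applies to the family $\omega_v-\omega_0-\delta(F(v))$. Near $\St$, it gives
\[\omega_v=\olin_{F(v)}+d\beta_v,\qquad\beta_0=0.\]
Pull this back by $\Phi_w$. We obtain a transverse coordinate $u:=F\circ w$ and a 1-form $\alpha:=\Phi_w^*\beta$ along
$\F$ such that, near $\St$,
\begin{equation}\label{EQ_main}
\omega=\Phi_u^*\olin+d_{\F}\alpha,\qquad \alpha|_{\St}=0.
\end{equation}

\medskip

\noindent\emph{Step 3: averaging.} Let $p:\St\times V\to\St$ be the projection, and write $u=\sum_ku^ke_k$ in a basis of
$V$. Then
\[\Phi_u^*\olin=\Big(p^*\omega_0+\sum_ku^k\,p^*\delta(e_k)\Big)\Big|_{T\F},\]
so (\ref{EQ_main}) is affine in the pair $(u,\alpha)$. For $g\in H$, the map $u^g:=g^{-1}\circ u\circ g$ is again a
transverse coordinate, and $\Phi_u\circ g=g\circ\Phi_{u^g}$. Since $\omega$ and $\olin$ are invariant, applying $g^*$ to
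(\ref{EQ_main}) shows that $(u^g,g^*\alpha)$ is also a solution. Hence so is
\[\overline{u}:=\frac{1}{|H|}\sum_{g\in H}u^g,\qquad \overline{\alpha}:=\frac{1}{|H|}\sum_{g\in H}g^*\alpha.\]
Now $\overline{\alpha}$ is invariant and $\Phi_{\overline{u}}$ is equivariant. By Lemma \ref{Lemma1},
$\Phi_{\overline{u}}$ is a foliated diffeomorphism on a neighborhood of $\St$, which we make invariant by intersecting
its finitely many translates.

Dividing by $H$, we get a foliated diffeomorphism $\Phi$ between neighborhoods of $S$ in $M$ and in the local model,
equal to the identity on $S$. We also get a foliated 1-form, still denoted $\overline{\alpha}$, with
\[\Phi^*j^1_S(\omega)=\omega-d_{\F}\overline{\alpha},\qquad\overline{\alpha}|_S=0.\]

\medskip

\noindent\emph{Step 4: Moser's method} \cite{Moser}. Put $\theta_t:=\omega-t\,d_{\F}\overline{\alpha}$ for $t\in[0,1]$.
Since $\overline{\alpha}$ vanishes on the leaf $S$, so does $d_{\F}\overline{\alpha}$. By compactness of $[0,1]$, all
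the $\theta_t$ are leafwise nondegenerate on one neighborhood of $S$. There, define vector fields $X_t$ tangent to $\F$
by $\iota_{X_t}\theta_t=\overline{\alpha}$. They vanish on $S$, so their flow $\phi_t$ fixes $S$ and exists up to time
$1$ on a smaller neighborhood. The flow preserves the leaves, and
\[\frac{d}{dt}\phi_t^*\theta_t=\phi_t^*\big(d_{\F}\iota_{X_t}\theta_t-d_{\F}\overline{\alpha}\big)=0.\]
Hence $(\Phi\circ\phi_1)^*j^1_S(\omega)=\phi_1^*\theta_1=\omega$, and $\Phi\circ\phi_1$ is the required isomorphism.\qed

\bigskip

\noindent\textbf{Proof of Theorem \ref{Theorem2}}

\medskip

The condition in the statement is (\ref{EQ_condition}). It is sufficient, because surjectivity of $[\delta]$ was used
above only to establish it.

Conversely, let $\Psi$ be a linearization. On a neighborhood that deformation retracts onto $\St$, the map $\Psi\circ q$
lifts through $q$ to a map $\widetilde{\Psi}$ that is the identity on $\St$. The composition
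$\widetilde{\Psi}\circ\Phi_w^{-1}$ preserves the horizontal foliation and pulls $\olin$ back to the family
$\{\omega_v\}$.

Given a 2-cycle $z$, choose a connected, relatively compact open set $U\subset\St$ containing its support. For $y\in U$
and small $v$, the composition has the form $(y,v)\mapsto(\psi_v(y),G(v))$, and the maps $\psi_{tv}$ give a homotopy
from the inclusion of $U$ to $\psi_v$. Therefore
\[P_z(v)=\int_z\psi_v^*\olin_{G(v)}-\int_z\omega_0=\int_z\delta(G(v))=D_0P_z(G(v)),\]
which implies (\ref{EQ_condition}).\qed

\end{document}
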